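\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Positivity for Iwahori Whittaker Functions\\ and Demazure Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brubaker, Bump and Licata computed Iwahori Whittaker functions by a recursion in
Demazure operators, with correction terms of both signs. We determine the signs
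in the resulting expansion into Demazure characters, for every root system and
every Weyl group element. In the Kazhdan-Lusztig basis each coefficient is, up
to an explicit factor, the graded character of a single cohomology group. In
both this basis and the standard basis, each coefficient is, up to one global
sign, a polynomial in $v-1$ and the $\z^{-\alpha_i}-1$ with nonnegative
coefficients. As a consequence we prove, in all types, a conjecture of Feh\'er,
Rim\'anyi and Weber on motivic Chern classes of Schubert cells. We also show that
the positivity conjecture of Aluffi, Mihalcea, Sch\"urmann and Su for these
classes is false, even in its nonequivariant form.
\end{abstract}

\medbreak\noindent
Consider a split semisimple group over a nonarchimedean local field whose residue
field has $q$ elements, and let $G$ be its complex dual group. The
Casselman-Shalika formula~\cite{CS} writes the spherical Whittaker function as an
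explicit product times an irreducible character of $G$. The Iwahori fixed vectors
of an unramified principal series give a larger family of Whittaker functions,
indexed by the Weyl group $W$, and for these the irreducible character is replaced
by a combination of Demazure characters. This paper concerns the coefficients in
that combination.

We first recall the results of Brubaker, Bump and Licata~\cite{BBL}. Let
$\alpha_1,\dots,\alpha_r$ be the simple roots of $G$, let $\z$ be the Langlands
parameter, and let $v$ be an indeterminate, to be specialized to $q^{-1}$. Put
\[
\partial_i=\frac{1-\z^{-\alpha_i}s_i}{1-\z^{-\alpha_i}},\qquad
\fD_i=(1-v\z^{-\alpha_i})\partial_i,\qquad \fT_i=\fD_i-1 .
\]
The $\partial_i$ and the $\fT_i$ satisfy the braid relations, so $\partial_w$ and
$\fT_w$ are defined for $w\in W$, and $\fT_i^2=(v-1)\fT_i+v$. By Theorem~3
of~\cite{BBL}, the normalized Iwahori Whittaker functions at the torus element
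attached to a dominant weight $\lambda$ are
\[
\boldsymbol{Y}_w(\lambda)=\fT_w\z^\lambda,\qquad
\boldsymbol{X}_w(\lambda)=\sum_{u\leqslant w}\boldsymbol{Y}_u(\lambda).
\]
Theorem~1 of~\cite{BBL} states that for $s_iw>w$
\begin{equation}\label{bblrec}
\boldsymbol{X}_{s_iw}=\fD_i\boldsymbol{X}_w-v\sum_u c(u)\boldsymbol{X}_u,
\end{equation}
where the integers $c(u)$ describe, by inclusion and exclusion, the locus over
which a partial Bott-Samelson map has nontrivial fibers. Hence
$\boldsymbol{X}_w$ becomes the Demazure character $\partial_w\z^\lambda$ at
$v=0$. Iterating (\ref{bblrec}) expands $\boldsymbol{X}_w$ and $\boldsymbol{Y}_w$
in the $\partial_u\z^\lambda$, with coefficients independent of $\lambda$. The
process involves much cancellation, and it says nothing about the signs of the
result.

Lee, Lenart and Liu~\cite{LLL} posed the problem of describing these
coefficients. They found a formula for the related coefficients of Demazure atoms,
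under a combinatorial condition on the pair $(u,w)$. Mihalcea and Su~\cite{MS}
explained the geometry in (\ref{bblrec}) by identifying $\boldsymbol{Y}_w$ with
an Euler characteristic built from the motivic Chern class of a Schubert cell.
Lattice models and Chevalley formulas for these functions appear in
\cite{BBBG,MNS}, and quasi-split groups are treated in~\cite{FFG}. To our
knowledge, the signs of the coefficients have not been determined in general.

We will show that the Euler characteristic which computes a coefficient can be
chosen to have only one term, and from this we will obtain the signs. The right
basis for this purpose is the Kazhdan-Lusztig basis, introduced in the last
section of~\cite{BBL}:
\[
\boldsymbol{C}_w(\lambda)=\fC_w\z^\lambda,\qquad
\fC_w=\sum_{x\leqslant w}P_{x,w}(v)\,\fT_x .
\]
It agrees with $\boldsymbol{X}_w$ when the Schubert variety $X_w$ is rationally
smooth. Let $X$ be the flag variety of $G$. Let $\IC_w$ be the intersection
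cohomology $\mathcal D$-module of $X_w$, and let $\gr_p\IC_w$ be the graded pieces
of its Hodge filtration. Let $X^u$ be the opposite Schubert variety and
$\xi^u=\cO_{X^u}(-\partial X^u)$ the ideal sheaf of its boundary. Finally let
\[
\cP=\mathbb{Z}_{\geqslant0}[\,v-1,\ \z^{-\alpha_1}-1,\dots,\z^{-\alpha_r}-1\,].
\]

\begin{theorem}\label{main}
For $w\in W$ write $(-1)^{l(w)}\fC_w=\sum_{u\leqslant w}b_{u,w}\,\partial_u$.

(i) We have $H^i(X,\gr_p\IC_w\otimes\xi^u)=0$ for all $p$ and all $i>0$, and
\[
b_{u,w}=\prod_{\alpha>0}(v\z^{-\alpha}-1)\;
\sum_p v^{-p}\ch H^0(X,\gr_p\IC_w\otimes\xi^u).
\]

(ii) Every $b_{u,w}$ lies in $\cP$.
\end{theorem}

The corresponding statement for the standard basis follows.

\begin{theorem}\label{standard}
For $w\in W$ and $\lambda$ dominant,
\[
(-1)^{l(w)}\boldsymbol{Y}_w(\lambda)=\sum_{u\leqslant w}a_{u,w}\,\partial_u\z^\lambda,
\qquad a_{u,w}=\sum_{u\leqslant x\leqslant w}P_{w_0w,w_0x}(v)\,b_{u,x},
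\]
and each $a_{u,w}$ is a nonzero element of $\cP$. More generally, for all
$w,x\in W$,
\[
(-1)^{l(w)}(-v)^{l(x)}\,\fT_w\fT_x^{-1}\in\sum_u\cP\,\partial_u .
\]
\end{theorem}

For example, in type $A_2$ the operator $\fT_1\fT_2$ equals
\[
(v\z^{-\alpha_1}-1)(v\z^{-\alpha_1-\alpha_2}-1)\partial_1\partial_2
+(v\z^{-\alpha_1}-1)\partial_1+(v^2\z^{-\alpha_1-\alpha_2}-1)\partial_2+1 .
\]
The operators $\fT_w\fT_x^{-1}$ are the ones that compute Iwahori Whittaker
functions away from the torus; see~\cite{BBBG}. The analog of
Theorem~\ref{standard} for $\boldsymbol{X}_w$ is false in type $A_4$
(Proposition~\ref{xfails}), so the passage from $\boldsymbol{X}_w$ to
$\boldsymbol{C}_w$ is necessary.

There is a second expansion, in which the residue cardinality appears in place of
its inverse. Let $y$ be an indeterminate and define
\begin{equation}\label{cdef}
L_i=\partial_i(1+y\z^{-\alpha_i})-1,\qquad L_w=\sum_{u\leqslant w}c_{u,w}(y;\z)\,\partial_u .
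\end{equation}
By Theorem~1.1 of~\cite{MS}, where our $\z^\mu$ is written $e^{-\mu}$, the
equivariant motivic Chern class of the Schubert cell of $w$ is
$\sum_u c_{u,w}[\cO_{X_u}]$. Let $\rho$ be the Weyl vector.

\begin{theorem}\label{frw}
For all $u\leqslant w$,
\[
(-1)^{l(u)}c_{u,w}\in\mathbb{Z}_{\geqslant0}[\,-1-y,\ \z^{\alpha_1}-1,\dots,\z^{\alpha_r}-1\,].
\]
Consequently, at $v=q^{-1}$,
\[
q^{l(w)}\z^{\rho}\,\boldsymbol{Y}_w(\lambda)=\sum_{u\leqslant w}(-1)^{l(w)-l(u)}
f_{u,w}\;\partial_u\z^{\lambda+\rho},
\]
where $f_{u,w}$ is a polynomial in $q-1$ and the $\z^{\alpha_i}-1$ with
nonnegative integer coefficients.
\end{theorem}

In type $A$ the first assertion is the conjecture on ``positivity in new
variables'' of Feh\'er, Rim\'anyi and Weber \cite[\S6.3]{FRW}. The leading terms of
motivic Chern classes are Chern-Schwartz-MacPherson classes~\cite{AMSS3}. Thus
Theorem~\ref{frw} lifts to equivariant K-theory the nonequivariant positivity
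theorem of Aluffi, Mihalcea, Sch\"urmann and Su~\cite{AMSS1}.

One would like to expand around $y=0$ and $\z^{\alpha_i}=0$ as well. Conjecture~1
of~\cite{AMSS2} predicts that
\begin{equation}\label{amss}
(-1)^{l(w)-l(u)}c_{u,w}\in\mathbb{Z}_{\geqslant0}[y,\z^{\alpha_1},\dots,\z^{\alpha_r}],
\end{equation}
and in particular that the nonequivariant coefficient
$(-1)^{l(w)-l(u)}c_{u,w}(y;1)$ lies in $\mathbb{Z}_{\geqslant0}[y]$. A similar
conjecture in type $A$ is made in \cite[\S6]{FRW}. Both forms are false.

\begin{theorem}\label{false}
(i) Statement (\ref{amss}) fails for $u=1$ and $w=563412\in S_6$.

(ii) There exist $n$ and $u\leqslant w$ in $S_n$ such that the polynomial
$(-1)^{l(w)-l(u)}c_{u,w}(y;1)$ is negative at $y=1$.
\end{theorem}

The proofs owe several ideas to earlier work. The passage from Hodge modules on
the flag variety to Hecke algebras, by way of their associated graded sheaves, is
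due to Tanisaki~\cite{Tanisaki}. The use of the cotangent bundle to prove
positivity for Schubert cells comes from~\cite{AMSS1}. The deepest input is a
vanishing theorem of Davis and Vilonen~\cite{DV}, which we apply to a Richardson
variety. This produces a graded module whose free resolution computes $b_{u,w}$.
We bound the degrees in that resolution on a Bott-Samelson variety, and then
obtain the signs by restricting to generic products of projective spaces, in the
spirit of Brion~\cite{Brion} and of Anderson, Griffeth and Miller~\cite{AGM}.

Theorem~\ref{false}(i) rests on the fact, discovered by Boe~\cite{Boe}, that the
coefficients of $R$-polynomials need not alternate in sign. For part~(ii) we find
an $R$-polynomial whose \emph{value} at $-1$ has the wrong sign. We then show that
nonequivariant positivity for all symmetric groups would force positivity at
every positive value of $\z$.

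\section{Preliminaries}

All our statements depend only on the root system, so we take $G$ simply
connected. Let $T$ be a maximal torus, $\Lambda$ its weight lattice, $\Delta^\pm$
the positive and negative roots, and $N=|\Delta^+|$. The $\partial_u$ are linearly
independent over $\mathbb{Z}[v,v^{-1}][\Lambda]$. They span a ring, because
$\partial_i^2=\partial_i$ and
\begin{equation}\label{leibniz}
\partial_i\circ f=(s_if)\,\partial_i+\delta_i(f),\qquad
\delta_i(f)=\frac{f-s_if}{1-\z^{-\alpha_i}} .
\end{equation}
In particular
\begin{equation}\label{Lform}
L_i=(1+y\z^{\alpha_i})\partial_i-(1+y+y\z^{\alpha_i}).
\end{equation}
Also, the coefficient of $\partial_w$ in $\fT_w$, and hence in $\fC_w$, is
$\prod_{\beta\in\Delta^+\cap w\Delta^-}(1-v\z^{-\beta})$.

Let $B\supset T$ be the Borel subgroup whose roots are \emph{negative}, let $B^+$
be the opposite one, and let $X=G/B$. The tangent bundle $\mathcal T_X$ has
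weights $x\Delta^+$ at the fixed point $x\in W$. Let $\cL_\lambda$ be the
homogeneous line bundle with weight $x\lambda$ at $x$, so that
$\omega_X=\cL_{-2\rho}$. Put $Y_w=BwB/B$ and $Y^u=B^+uB/B$. Their closures are
$X_w$ and $X^u$, and $\partial X^u=X^u\setminus Y^u$.

We use the following standard facts; see \cite{BK} and \cite[\S2]{GK}. Schubert
varieties are Cohen-Macaulay with rational singularities, and
$\chi(X_u,\cL_\lambda)=\partial_u\z^\lambda$ for every $\lambda\in\Lambda$. For
$F\in K_T(X)$,
\begin{equation}\label{dual}
F=\sum_u\chi(X,F\cdot[\xi^u])\,[\cO_{X_u}] .
\end{equation}
Moreover, $T$-equivariantly,
\begin{equation}\label{canon}
\xi^u\cong\omega_{X^u}\otimes\cL_\rho\otimes\mathbb{C}_\rho .
\end{equation}

We turn to Saito's Hodge modules \cite{Saito1,Saito2}. We use left
$\mathcal D$-modules with increasing Hodge filtration $F_\bullet$. The filtration
is normalized so that the structure sheaf of a smooth variety is concentrated in
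$\gr_0$. The Tate twist is given by $\gr_p(M(-k))=\gr_{p+k}M$. If $V$ is an
equidimensional closed subvariety of a smooth variety, $\IC_V$ denotes its
intersection cohomology Hodge module, of weight $\dim V$. We write
$\IC_w=\IC_{X_w}$ and $\IC^u=\IC_{X^u}$. We need four properties.

\smallskip
(H1) We have
$\gr_p\IC_{V\times V'}=\bigoplus_{a+b=p}\gr_a\IC_V\boxtimes\gr_b\IC_{V'}$. If $m$
is a smooth morphism, then $\gr_p\IC_{m^{-1}V}=m^*\gr_p\IC_V$. If a connected
group preserves $V$, then $\IC_V$ is equivariant as a filtered
$\mathcal D$-module.

\smallskip
(H2) The lowest nonzero graded piece of $\IC^u$ is
$\omega_{X^u}\otimes\omega_X^{-1}$. This follows from~\cite{Saito3}, since $X^u$
has rational singularities.

\smallskip
(H3) Let $\pi:Z\to X$ be a morphism from a smooth projective variety. The graded
modules of the cohomology Hodge modules of $\pi_*\mathbb{Q}_Z$ are the cohomology
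sheaves of
\[
\cG_Z=\omega_X^{-1}\otimes R\pi_*\bigl(\Omega_Z^\bullet\otimes\pi^*\Sym\mathcal T_X\bigr).
\]
This is a complex of graded $\Sym\mathcal T_X$-modules, in which
$\Omega_Z^k\otimes\Sym^j$ has cohomological degree $k$ and internal degree
$N+j-k$. This combines Laumon's formula~\cite{Laumon} with Saito's strictness
theorem~\cite{Saito1}.

\smallskip
(H4) Let $\pi:Z\to X_w$ be the Bott-Samelson resolution for a reduced word
$(i_1,\dots,i_d)$ of $w$. Define integers $n_{x,k}$ by
\begin{equation}\label{nxk}
\fD_{i_1}\cdots\fD_{i_d}=\sum_{x\leqslant w,\ k\geqslant0}n_{x,k}\,v^k\,\fC_x .
\end{equation}
Then $n_{w,0}=1$, $n_{w,k}=0$ for $k>0$, and
\[
\pi_*\mathbb{Q}_Z\cong\bigoplus_{x,k}\IC_x(-k)[-l(x)-2k]^{\oplus n_{x,k}} .
\]
This is the decomposition theorem together with the geometric meaning of the
Kazhdan-Lusztig basis \cite{KL2,Springer}. The Tate twists are forced because the
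multiplicity spaces embed in $H^*(Z)$, which is spanned by algebraic classes. The
resulting isomorphisms of $\mathcal D$-modules are automatically $B$-equivariant,
as $B$ is connected.

\begin{theorem}[Davis and Vilonen {\cite[Theorem 1.3]{DV}}]\label{dv}
Let $M$ be a mixed Hodge module on $X$ and let $\mu+\rho$ be dominant. Then
$H^i(X,F_pM\otimes\cL_\mu)=0$ for all $p$ and all $i>0$.
\end{theorem}

This is the integral case of their theorem, whose parameter is the infinitesimal
character $\mu+\rho$. No equivariance is assumed. By the long exact sequence, the
same vanishing holds for $\gr_pM$. We will use the most singular case $\mu=-\rho$.

\section{Whittaker functions and Hodge modules}

In this section we prove Theorem~\ref{main}(i).

\begin{proposition}\label{vanish}
For all $u,w,p$ and all $i>0$ we have $\Tor_i^{\cO_X}(\gr_p\IC_w,\xi^u)=0$ and
$H^i(X,\gr_p\IC_w\otimes\xi^u)=0$.
\end{proposition}

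\begin{proof}
Consider the map
\[
m:B\times B^+\times X\longrightarrow X\times X,\qquad (b,b',x)\longmapsto(bx,b'x).
\]
It is equivariant for $B\times B^+$, and its differential at $(1,1,x)$ is
surjective because $\mathfrak b+\mathfrak b^+=\mathfrak g$. So $m$ is smooth. Let
$\mathrm{pr}$ denote the projection to the factor $X$. If $\mathcal F$ is a
$B$-equivariant coherent sheaf and $\mathcal F'$ is a $B^+$-equivariant one, then
\[
m^*(\mathcal F\boxtimes\mathcal F')\cong Lm^*(\mathcal F\boxtimes\mathcal F')
\cong\mathrm{pr}^*(\mathcal F\otimes^L\mathcal F').
\]
Hence $\mathcal F$ and $\mathcal F'$ are Tor-independent. This proves the first
assertion.

Let $V=X_w\cap X^u$. Then $m^{-1}(X_w\times X^u)=\mathrm{pr}^{-1}V$, so (H1) gives
\[
\mathrm{pr}^*\gr_p\IC_V\cong m^*\gr_p\IC_{X_w\times X^u}\cong
\mathrm{pr}^*\bigoplus_{a+b=p}\gr_a\IC_w\otimes\gr_b\IC^u .
\]
Restrict this to $\{(1,1)\}\times X$. By (H2), each sheaf
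$\gr_a\IC_w\otimes\omega_{X^u}\otimes\omega_X^{-1}$ is a direct summand of a graded
piece of $\IC_V$. By Theorem~\ref{dv}, its twist by $\cL_{-\rho}$ has no higher
cohomology. By (\ref{canon}), that twist is isomorphic to
$\gr_a\IC_w\otimes\xi^u$.
\end{proof}

Put $\Pi=\prod_{\alpha>0}(v\z^{-\alpha}-1)$. Let $\cG$ be a bounded complex of
$T$-equivariant graded coherent $\Sym\mathcal T_X$-modules, with graded pieces
$\cG_p$. For $F\in K_T(X)$ define
\[
\langle\cG,F\rangle=\Pi\sum_pv^{-p}\chi(X,[\cG_p]\cdot F)\ \in\ \mathbb{Z}[\Lambda]((v^{-1})).
\]
The next proposition is a version, for Hodge modules, of the formula of Mihalcea
and Su~\cite{MS}.

\begin{proposition}\label{character}
For every $\lambda\in\Lambda$ we have
$\langle\gr\IC_w,\cL_\lambda\rangle=(-1)^{l(w)}\fC_w\z^\lambda$. Moreover
$b_{u,w}=\langle\gr\IC_w,\xi^u\rangle$.
\end{proposition}

\begin{proof}
Let $Z$ be as in (H4). It is a tower of $\mathbb{P}^1$-bundles, and the relative
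cotangent bundle at stage $j$ is pulled back from $\cL_{-\alpha_{i_j}}$. Pushing
forward one stage at a time gives
\[
\sum_k(-v)^k\chi(Z,\Omega_Z^k\otimes\pi^*\cL_\mu)=
\partial_{i_1}(1-v\z^{-\alpha_{i_1}})\cdots\partial_{i_d}(1-v\z^{-\alpha_{i_d}})\,\z^\mu .
\]
Under the correspondence $\cL_\mu\leftrightarrow\z^\mu$, the series
$\sum_jv^{-N-j}[\omega_X^{-1}\otimes\Sym^j\mathcal T_X]$ corresponds to
$v^{-N}\z^{2\rho}\prod_{\alpha>0}(1-v^{-1}\z^\alpha)^{-1}=\Pi^{-1}$. Since
$\Pi/(1-v\z^{-\alpha_i})$ is invariant under $s_i$, we have
$\Pi\,\partial_i(1-v\z^{-\alpha_i})\,\Pi^{-1}=\fD_i$. Therefore
\[
\langle\cG_Z,\cL_\lambda\rangle=\fD_{i_1}\cdots\fD_{i_d}\z^\lambda .
\]
By (H3) and (H4), the left side equals
$\sum n_{x,k}v^k(-1)^{l(x)}\langle\gr\IC_x,\cL_\lambda\rangle$. Comparing with
(\ref{nxk}) proves the first assertion by induction on $l(w)$.

Now apply (\ref{dual}) to each $\gr_p\IC_w$. We obtain
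\[
(-1)^{l(w)}\fC_w\z^\lambda=\sum_u\langle\gr\IC_w,\xi^u\rangle\,\partial_u\z^\lambda
\]
for all $\lambda$. The second assertion follows from the linear independence of
the $\partial_u$.
\end{proof}

Propositions~\ref{vanish} and~\ref{character} together give
Theorem~\ref{main}(i). We now restate the result in terms of a free resolution.

The vector fields from $\mathfrak b$ preserve each $F_p\IC_w$, so their symbols act
by zero on $\gr\IC_w$. As $\mathfrak g$ generates $\mathcal T_X$, the sheaf
$\gr\IC_w$ is coherent over $\cO_X\otimes S$, where
$S=\Sym(\mathfrak g/\mathfrak b)$. Thus
\[
M_{u,w}=H^0(X,\gr\IC_w\otimes\xi^u)
\]
is a finitely generated $S$-module. It is graded by pairs $(p,\mu)$, where $p$ is
the Hodge degree and $\mu$ is the weight. The weights lie in the root lattice
because the center of $G$ acts trivially. The variables of $S$ have degrees
$(1,\alpha)$ with $\alpha\in\Delta^+$. Let $\beta_{i,(p,\mu)}$ be the dimension of
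$\Tor^S_i(M_{u,w},\mathbb{C})$ in degree $(p,\mu)$. Computing the character of
$M_{u,w}$ from its minimal free resolution, we get
\begin{equation}\label{betti}
b_{u,w}=\sum_{i,p,\mu}(-1)^i\beta_{i,(p,\mu)}\;v^{N-p}\,\z^{\mu-2\rho}.
\end{equation}

\section{Cohomology of Bott-Samelson varieties}

Our next goal is to bound the degrees in (\ref{betti}). The bound must hold for
each term separately, before any cancellation.

\begin{proposition}\label{bound}
If $\beta_{i,(p,\mu)}\ne0$, then $p\leqslant N$ and $2\rho-\mu$ is a sum of simple
roots.
\end{proposition}

Fix a regular dominant cocharacter $\gamma$ of $T$. In this section
$\mu\preccurlyeq\nu$ means
$\langle\mu,\gamma\rangle\leqslant\langle\nu,\gamma\rangle$.

\begin{lemma}\label{bb}
Let $Z$ be a smooth projective $T$-variety on which $\gamma$ has finitely many
fixed points, and let $E$ be a bounded complex of equivariant vector bundles on
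$Z$. Suppose that, at each fixed point, all weights of the cohomology of the fiber
of $E$ are $\preccurlyeq\nu$. Then all weights of $H^*(Z,\Omega^k_Z\otimes E)$ are
$\preccurlyeq\nu$.
\end{lemma}

\begin{proof}
There is a filtration of $Z$ by closed invariant subsets whose successive
differences are the Bialynicki-Birula cells. So it is enough to treat cohomology
with supports in one cell $C$. This is an affine space containing one fixed point
$z$. The cocharacter $\gamma$ is positive on the tangent space of $C$ at $z$, and
negative on the fiber $\mathcal N_z$ of the normal bundle.

The local cohomology sheaf of $\cO_Z$ along $C$ is filtered by order of pole, with
quotients $\det\mathcal N\otimes\Sym^j\mathcal N$. The ring $\mathbb{C}[C]$ is
graded with generators of one sign. Hence equivariant bundles on $C$ are free, and
$E|_C$ is homotopy equivalent to a minimal complex with terms
$\mathbb{C}[C]\otimes H^*(E_z)$. So every weight in question occurs in
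\[
\mathbb{C}[C]\otimes\Sym\mathcal N_z\otimes
\bigl(\det\mathcal N_z\otimes\Omega^k_{Z,z}\bigr)\otimes H^*(E_z).
\]
The first two factors have weights $\preccurlyeq0$. So does the third, since the
cotangent weights on which $\gamma$ is positive are exactly those of
$\mathcal N_z^*$.
\end{proof}

\begin{lemma}\label{fiber}
The weights of the derived fiber of $\xi^u$ at $x\in W$ are
$\preccurlyeq\rho-x\rho$.
\end{lemma}

\begin{proof}
Since $X^u$ is Cohen-Macaulay of codimension $l(u)$, formula (\ref{canon}) gives
\[
R\mathcal{H}om(\xi^u,\cO_X)\cong\cO_{X^u}\otimes\cL_\rho\otimes\mathbb{C}_{-\rho}\,[-l(u)].
\]
A neighborhood of $x$ is $T$-isomorphic to $Y_x\times Y^x$, in such a way that
$X^u$ corresponds to $(X^u\cap Y_x)\times Y^x$. The coordinates on $Y_x$ have
positive roots as their weights. So the minimal resolution of
$\cO_{X^u\cap Y_x}$ has generators of weight $\succcurlyeq0$. The derived fiber of
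$R\mathcal{H}om(\xi^u,\cO_X)$ therefore has weights $\succcurlyeq x\rho-\rho$, and
the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
Let $A=\Sym\mathfrak g$, and fix $u$. Call a complex $\cG$ as in the previous
section \emph{admissible} if every degree $(p,\mu)$ occurring in the cohomology of
\[
R\Gamma(X,\cG\otimes^L\xi^u)\otimes_A^L\mathbb{C}
\]
satisfies $p\leqslant\dim\mathfrak g$ and $\mu\preccurlyeq2\rho$. Admissibility is
preserved by shifts, cones and direct summands. It is also preserved by the Tate
twist $(-k)$ for $k\geqslant0$, which lowers $p$.

We claim that $\cG_Z$ is admissible when $Z$ is a Bott-Samelson variety. Let
$\mathcal B$ be the kernel of $\mathfrak g\otimes\cO_X\to\mathcal T_X$. The Koszul
complex $\Sym\mathcal T_X\otimes\bigwedge\mathfrak g$ has homology
$\bigwedge^j\mathcal B$ in internal degree $j$. Hence any $(p,\mu)$ that occurs
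has $p=N+j-k$ for some $j,k\geqslant 0$, with $\mu$ a weight of
\[
H^*\Bigl(Z,\ \Omega_Z^k\otimes L\pi^*\bigl(\textstyle\bigwedge^j\mathcal B\otimes\omega_X^{-1}\otimes\xi^u\bigr)\Bigr).
\]
Since $j\leqslant\dim\mathfrak b$, we have $p\leqslant\dim\mathfrak g$. At $x\in W$
the nonzero weights of $\mathcal B$ are $-x\Delta^+$. So the weights of
$\bigwedge^j\mathcal B\otimes\omega_X^{-1}$ are sums of subsets of $x\Delta^+$, and
each is
\[
\preccurlyeq\sum_{\beta\in x\Delta^+\cap\Delta^+}\beta=\rho+x\rho .
\]
Adding the bound of Lemma~\ref{fiber} gives $2\rho$ at every fixed point. The
claim now follows from Lemma~\ref{bb}.

Next we show by induction on $l(w)$ that $\gr\IC_w$ is admissible. By (H3) and
(H4), the cohomology sheaves of $\cG_Z$ in degrees other than $l(w)$ are sums of
sheaves $\gr\IC_x(-k)$ with $x<w$ and $k\geqslant0$. These are admissible by
induction. The truncation triangles show that the cohomology sheaf in degree
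$l(w)$ is admissible too, and $\gr\IC_w$ is a summand of it.

By Proposition~\ref{vanish}, $R\Gamma(X,\gr\IC_w\otimes^L\xi^u)=M_{u,w}$. Since
$\mathfrak b$ acts on this module by zero,
\[
\Tor^A_*(M_{u,w},\mathbb{C})\cong\Tor^S_*(M_{u,w},\mathbb{C})\otimes\textstyle\bigwedge\mathfrak b .
\]
Suppose $\beta_{i,(p,\mu)}\neq0$. The top exterior power of $\mathfrak b$ gives
$p\leqslant N$, and the zeroth gives $\mu\preccurlyeq2\rho$. The latter holds for
every regular dominant $\gamma$, and $\mu$ is in the root lattice. So $2\rho-\mu$
is a sum of simple roots.
\end{proof}

\section{Proof of Theorems~\ref{main}, \ref{standard} and~\ref{frw}}

\begin{lemma}\label{kpoly}
Let $S$ be a polynomial ring over $\mathbb{C}$ whose variables have nonzero
degrees in $\mathbb{Z}_{\geqslant0}^m$. Let $M$ be a finitely generated
$\mathbb{Z}^m$-graded $S$-module with graded Betti numbers $\beta_{i,a}$. Suppose
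that $d\in\mathbb{Z}^m$ satisfies $a\leqslant d$ componentwise whenever
$\beta_{i,a}\ne0$. Then
\[
\sum_{i,a}(-1)^i\beta_{i,a}\,t^{d-a}\in\mathbb{Z}_{\geqslant0}[t_1-1,\dots,t_m-1].
\]
\end{lemma}

\begin{proof}
Fix $k\in\mathbb{Z}_{\geqslant0}^m$ and put $\mathbb{P}=\prod_j\mathbb{P}^{k_j}$.
The coefficient of $\prod_j(t_j-1)^{k_j}$ is
\[
\sum_{i,a}(-1)^i\beta_{i,a}\prod_j\binom{d_j-a_j}{k_j}
=\sum_{i,a}(-1)^i\beta_{i,a}\,\chi\bigl(\mathbb{P},\cO(d-k-a)\bigr).
\]
The line bundles on the right have no higher cohomology, because
$d_j-k_j-a_j\geqslant-k_j$.

Let $U=\prod_j(\mathbb{C}^{k_j+1}\setminus0)$. Let $V$ be the sum of the spaces
$H^0(\mathbb{P},\cO(\deg x))$, where $x$ runs over the variables of $S$. The
evaluation map $U\times V\to\operatorname{Spec}S$ is smooth, since it is linear
and surjective on each $\{\mathrm{pt}\}\times V$. So the minimal resolution of $M$
pulls back to a resolution of a coherent sheaf on $U\times V$. By generic
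flatness, it remains a resolution on $U\times\{f\}$ for general $f\in V$.
Descending to $\mathbb{P}$ and twisting by $\cO(d-k)$, we obtain a resolution
$\mathcal F_\bullet$ of a sheaf $\mathcal M$, with
$\mathcal F_i=\bigoplus_a\cO(d-k-a)^{\oplus\beta_{i,a}}$.

The complex $H^0(\mathbb{P},\mathcal F_\bullet)$ computes
$H^*(\mathbb{P},\mathcal M)$, and it lies in cohomological degrees $\leqslant0$.
Hence $\mathcal M$ has no higher cohomology, and our coefficient equals
$\dim H^0(\mathbb{P},\mathcal M)\geqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (ii) remains. Identify the root lattice with $\mathbb{Z}^r$ by means of the
simple roots. By Proposition~\ref{bound}, Lemma~\ref{kpoly} applies to $M_{u,w}$
with $m=r+1$ and $d=(N,2\rho)$. For
$t=(v,\z^{-\alpha_1},\dots,\z^{-\alpha_r})$, the sum in the lemma is the right
side of (\ref{betti}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
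The inversion formula of Kazhdan and Lusztig~\cite{KL1} reads
\[
(-1)^{l(w)}\fT_w=\sum_{x\leqslant w}P_{w_0w,w_0x}(v)\,(-1)^{l(x)}\fC_x .
\]
This gives the formula for $a_{u,w}$. The Kazhdan-Lusztig polynomials have
nonnegative coefficients~\cite{KL2}, and $v\in\cP$, so $a_{u,w}\in\cP$. The term
$x=u$ is nonzero, and there is no cancellation in $\cP$.

For the last assertion put $\mathfrak S_w=(-1)^{l(w)}\fT_w$. The quadratic
relation gives $-v\fT_i^{-1}=\mathfrak S_{s_i}+v-1$, and
\[
\mathfrak S_w\,(-v\fT_i^{-1})=
\begin{cases}\mathfrak S_{ws_i}+(v-1)\mathfrak S_w&\text{if }ws_i>w,\\
v\,\mathfrak S_{ws_i}&\text{if }ws_i<w.\end{cases}
\]
By induction on $l(x)$, the operator $\mathfrak S_w(-v)^{l(x)}\fT_x^{-1}$ is a
combination of the $\mathfrak S_u$ with coefficients in
$\mathbb{Z}_{\geqslant0}[v-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frw}]
Let $\Theta$ be conjugation by the involution
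$\z^\lambda\mapsto\z^{-\lambda-\rho}$. It fixes $v$, it sends the multiplication
operator $\z^\mu$ to $\z^{-\mu}$, and $\Theta(\partial_i)=1-\partial_i$. Set
$y=-v$. By (\ref{Lform}),
\[
\Theta(-v\fT_i^{-1})=\Theta(v-\fD_i)=v-(1-v\z^{\alpha_i})(1-\partial_i)=L_i .
\]
Thus $L_w=\Theta\bigl((-v)^{l(w)}\fT_{w^{-1}}^{-1}\bigr)$. By
Theorem~\ref{standard} we may write
$(-v)^{l(w)}\fT_{w^{-1}}^{-1}=\sum_xe_x\partial_x$ with $e_x\in\cP$. The expansion
of Demazure atoms in Demazure operators (see \cite[\S2]{LLL}) gives
$\Theta(\partial_x)=\sum_{u\leqslant x}(-1)^{l(u)}\partial_u$. Therefore
\[
(-1)^{l(u)}c_{u,w}(-v;\z)=\sum_{x\geqslant u}e_x(v;\z^{-1}),
\]
which proves the first assertion.

For the second, a direct calculation shows that
$\fT_i=-v\,\z^{-\rho}L_i\z^{\rho}$ when $y=-v^{-1}$; compare \cite[\S5]{BBL}. So
we may take $f_{u,w}=(-1)^{l(u)}c_{u,w}(-q;\z)$.
\end{proof}

\section{Hecke algebras}

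In this section and the next, $W=S_n$ and $\z^{\alpha_i}=z_i/z_{i+1}$. Put $t=-y$.
Let $\cH_n$ be the Hecke algebra of $S_n$ over $\mathbb{Q}(t)$, with
$T_i^2=(t-1)T_i+t$. For $h\in\cH_n$, let $\varepsilon(h)$ be the coefficient of
$T_{w_0}$ in $hT_{w_0}$. Thus $\varepsilon(T_w)$ is the $R$-polynomial
$R_{1,w}(t)$.

By Theorem~\ref{frw}, $c_{1,w}$ is a polynomial in the $\z^{\alpha_i}$. Since
$\partial_u\z^{-\rho}=0$ for $u\neq1$, we have
\begin{equation}\label{idcoef}
\text{(coefficient of $\partial_1$ in $D$)}=\z^\rho D(\z^{-\rho})
\end{equation}
for any combination $D$ of the $\partial_u$. In (\ref{idcoef}), $\partial_1$ means
the identity operator, indexed by $1\in W$.

\begin{lemma}\label{const}
The constant term of $c_{1,w}$, as a polynomial in the $\z^{\alpha_i}$, is
$\varepsilon(T_w)$.
\end{lemma}

\begin{proof}
By (\ref{idcoef}), we want the coefficient of $\z^{-\rho}$ in $L_w\z^{-\rho}$. The
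support of $L_i\z^\mu$ lies on the segment from $\mu$ to $s_i\mu$. So the span of
the $\z^\mu$ with $|\mu|<|\rho|$ is stable under the $L_i$. Modulo this span,
\[
L_i\z^{x\rho}=\begin{cases}\z^{s_ix\rho}&\text{if }s_ix>x,\\
(t-1)\z^{x\rho}+t\,\z^{s_ix\rho}&\text{if }s_ix<x.\end{cases}
\]
This is the left regular representation of $\cH_n$, with $\z^{x\rho}$ playing the
role of $T_x$. In particular $\z^{-\rho}$ corresponds to $T_{w_0}$.
\end{proof}

We compute $\varepsilon$ by the method of Markov traces~\cite{Jones}; see
also~\cite{GL} for their relation to $R$-polynomials. The functional $\varepsilon$
is a trace, since up to a power of $t$ it is the standard trace twisted by the
central element $T_{w_0}^2$. Since $T_x^{-1}T_{w_0}=T_{x^{-1}w_0}$, it is also the
coefficient of $1$ in the basis $\{T_x^{-1}\}$.

Let $E:\cH_{n+1}\to\cH_n$ delete the basis elements $T_x^{-1}$ with $x\notin S_n$.
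This is a map of $\cH_n$-bimodules, and $\varepsilon\circ E=\varepsilon$. From
$T_n=tT_n^{-1}+t-1$ we get
\[
E(aT_nb)=(t-1)ab\qquad(a,b\in\cH_n).
\]
In particular $\varepsilon$ takes the values $1$, $t-1$, $(t-1)^2$ on $1$, $T_1$,
$T_1T_2$. These values determine it on $\cH_2$ and $\cH_3$. In terms of the
irreducible characters, it is respectively
\begin{equation}\label{weights}
\frac{t\chi_{(2)}+\chi_{(1^2)}}{1+t},\qquad\qquad
\frac{t^3\chi_{(3)}+\chi_{(1^3)}}{(1+t)(1+t+t^2)}+\frac{t\chi_{(2,1)}}{1+t+t^2}.
\end{equation}

Let $w_{k,m}\in S_{m+2k}$ be the permutation that exchanges the first $k$ letters
with the last $k$, keeping their order, and fixes the middle $m$ letters. Its
length is $2km+k^2$.

\begin{proposition}\label{rpoly}
We have
\begin{align*}
\varepsilon(T_{w_{2,m}})&=(t-1)^2\,\frac{(t^3-t+1)^m+t^{m+3}(t^3-t^2+1)^m}{1+t},\\
\varepsilon(T_{w_{3,m}})&=\frac{(t-1)^3}{1+t+t^2}
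\Bigl(\frac{(t^4-t+1)^m+t^{2m+9}(t^4-t^3+1)^m}{1+t}\\
&\hspace{4cm}+2t^{m+4}(t^4-t^3+t^2-t+1)^m\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
Let $k=2$ or $3$. Put $\Sigma_j=T_{j+k-1}\cdots T_{j+1}T_j$, and let $\Sigma_j'$ be
the same product in reverse order. Reading off a reduced word, we have
\[
T_{w_{k,m}}=\Sigma_1\cdots\Sigma_m\,(\Sigma_{m+1}\cdots\Sigma_{m+k})\,\Sigma_m'\cdots\Sigma_1' .
\]
For $h\in\cH_k$, let $h^{(j)}$ denote its image under $T_i\mapsto T_{i+j}$. The
braid relations give $\Sigma_jh^{(j)}=h^{(j-1)}\Sigma_j$.

Let $\Omega\in\cH_k$ be the square of the basis element of maximal length. We
claim that $E^k(\Sigma_1\cdots\Sigma_k)=(t-1)^k\Omega$. In the following, each
arrow applies $E$ and drops the factor $t-1$. For $k=2$,
\[
T_2T_1T_3T_2\longmapsto T_2T_1T_2=T_1T_2T_1\longmapsto T_1^2=\Omega .
\]
For $k=3$,
\begin{align*}
\Sigma_1\Sigma_2\Sigma_3&\longmapsto\Sigma_1T_4T_3T_2T_4T_3=\Sigma_1T_3T_4T_3T_2T_3\\
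&\longmapsto\Sigma_1T_3^2T_2T_3=T_2^2T_1T_2\,\Sigma_1\longmapsto T_2^2T_1T_2^2T_1=\Omega .
\end{align*}

Next let $J=E(\Sigma_1\Sigma_1')\in\cH_k$. Repeated use of the quadratic and braid
relations gives
\[
\Sigma_1\Sigma_1'=t^k+(t-1)\sum_{j=1}^kt^{j-1}\,T_j\cdots T_{k-1}T_kT_{k-1}\cdots T_j ,
\]
and hence
\[
J=t^k+t^{k-1}(t-1)^2\sum_{j=1}^kt^{j-k}\,T_j\cdots T_{k-1}T_{k-1}\cdots T_j .
\]
The summands are the Jucys-Murphy elements, for the reversed order of the
generators. So $J$ is central. On the representation of shape $\mu$ it acts by
$t^k+t^{k-1}(t-1)^2\sum t^{c}$, where $c$ runs over the contents of the boxes of
$\mu$. For $k=2$ the eigenvalues are $t(t^3-t^2+1)$ and $t^3-t+1$. For $k=3$ they
are
\[
t^2(t^4-t^3+1),\qquad t(t^4-t^3+t^2-t+1),\qquad t^4-t+1 .
\]
The corresponding eigenvalues of $\Omega$ are $t^2,1$ for $k=2$, and $t^6,t^3,1$
for $k=3$.

Now apply $E$ repeatedly to $T_{w_{k,m}}$. The first $k$ applications replace the
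middle factor by $(t-1)^k\Omega^{(m)}$. Each later one replaces
$\Sigma_jh^{(j)}\Sigma_j'=h^{(j-1)}\Sigma_j\Sigma_j'$ by $(hJ)^{(j-1)}$. Therefore
$\varepsilon(T_{w_{k,m}})=(t-1)^k\varepsilon(\Omega J^m)$, and (\ref{weights})
gives the stated formulas.
\end{proof}

\section{Proof of Theorem~\ref{false}}

For $w=w_{2,2}=563412$, which has length $12$, Lemma~\ref{const} and
Proposition~\ref{rpoly} show that the constant term of $c_{1,w}$ is
\[
1+5y+11y^2+13y^3+8y^4+y^5-2y^6+y^7+8y^8+13y^9+11y^{10}+5y^{11}+y^{12}.
\]
The coefficient of $y^6$ is negative, which proves (i).

For (ii) we set $y=1$ throughout, and write
\[
p_{u,w}(z_1,\dots,z_n)=(-1)^{l(w)-l(u)}c_{u,w}(1;\z),
\]
with $p_{u,w}=0$ if $u\not\leqslant w$. Letting $t\to-1$ in
Proposition~\ref{rpoly} gives
\[
\varepsilon(T_{w_{3,m}})\big|_{t=-1}=-8\bigl(3^{m-1}(8m+27)+2(-5)^m\bigr).
\]
For $m=5$ this is $-8(5427-6250)=6584$, while $w_{3,5}\in S_{11}$ has odd length
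$39$. By Lemma~\ref{const},
\begin{equation}\label{negative}
p_{1,w_{3,5}}\longrightarrow-6584\qquad\text{as all }z_j/z_{j+1}\longrightarrow0 .
\end{equation}
We will transport this negative value to the point $\z=1$, at the cost of
increasing $n$.

Fix $u,w\in S_n$, an index $i$, and positive numbers $\zeta$ and $z_j$ for
$j\ne i$. Define rational functions of $\eta$, regular at $\eta=1$, by
\begin{align}
G_0(\eta)&=\frac{p_{u,w}(z_1,\dots,z_{i-1},\zeta/\eta,z_{i+1},\dots,z_n)}
{\prod_{j>i}\bigl(1+\zeta/(\eta z_j)\bigr)},\notag\\
G_{M+1}(\eta)&=\frac{\eta(1+\eta)G_M(\eta)-2G_M(1)}{\eta-1}.\label{Grec}
\end{align}

\begin{lemma}\label{embed}
For each $M\geqslant0$ there are $u',w'\in S_{n+M}$ such that
\[
p_{u',w'}(z_1,\dots,z_{i-1},\underbrace{\zeta,\dots,\zeta}_{M+1},z_{i+1},\dots,z_n)
=G_M(1)\prod_{j>i}(1+\zeta/z_j)^{M+1}.
\]
\end{lemma}

\begin{proof}
Let $d\in S_{n+M}$ be the permutation with one-line notation
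\[
1,\dots,i,\ \ i+M+1,\dots,n+M,\ \ i+1,\dots,i+M .
\]
Let $\sigma=s_{i+M-1}\cdots s_i$, and put $u'=du$ and $w'=\sigma dw$. Both $d$ and
$\sigma d$ are minimal in their cosets modulo $S_n$, and $l(\sigma d)=M+l(d)$.
Hence $L_{w'}=L_\sigma L_dL_w$ and $l(w')-l(u')=M+l(w)-l(u)$. We write
$x_1,\dots,x_{n+M}$ for the variables.

First we find the coefficient $g$ of $\partial_{u'}$ in $L_dL_w$. If
$a\leqslant d$ and $b\in S_n$, then $\partial_a\partial_b$ is indexed by an element
of $aS_n$. It therefore equals $\partial_{du}$ only if $a=d$ and $b=u$. By
(\ref{leibniz}) and (\ref{Lform}),
\[
g=c_{u,w}(x_1,\dots,x_i,x_{i+M+1},\dots,x_{n+M})
\prod_{a=i+1}^{i+M}\ \prod_{b>i+M}(1+x_a/x_b).
\]
None of $s_i,\dots,s_{i+M-1}$ is a left descent of $u'$. So if
$a\leqslant\sigma$, then $\partial_a\partial_b=\partial_{u'}$ only when $a=1$ and
$b=u'$. It follows that $c_{u',w'}$ is the coefficient of the identity in
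$L_\sigma\circ g$. By (\ref{idcoef}),
\[
p_{u',w'}=(-1)^{l(w)-l(u)}K_{i+M-1}\cdots K_i\,g,\qquad K_j=-\z^\rho L_j\z^{-\rho}.
\]
Explicitly,
\[
K_jf=\frac{\eta(1+\eta)\,s_jf-2f}{\eta-1},\qquad\eta=x_j/x_{j+1}.
\]

The product $\Xi=\prod_{a=i}^{i+M}\prod_{b>i+M}(1+x_a/x_b)$ is symmetric in
$x_i,\dots,x_{i+M}$, so it commutes with the $K_j$ that occur. Give the other
variables the values in the statement. Then
$(-1)^{l(w)-l(u)}g=\Xi\cdot G_0(\zeta/x_i)$. Once $K_j$ has been applied, the later
operators do not involve $x_j$, and we may set $x_j=\zeta$. By (\ref{Grec}), after
$m$ such steps $G_0(\zeta/x_i)$ has become $G_m(\zeta/x_{i+m})$. Take $m=M$ and
set $x_{i+M}=\zeta$.
\end{proof}

\begin{lemma}\label{pring}
If $G_M(1)\geqslant0$ for all $M$, then $G_0(\eta)\geqslant0$ for
$1\leqslant\eta\leqslant2$.
\end{lemma}

\begin{proof}
We use the kernel method. Regard $\Gamma(\eta,s)=\sum_MG_M(\eta)s^M$ as a formal
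power series in $\eta-1$ and $s$. By (\ref{Grec}),
\[
\bigl(\eta-1-s\eta(1+\eta)\bigr)\Gamma(\eta,s)=(\eta-1)G_0(\eta)-2s\,\Gamma(1,s).
\]
Let $\eta(s)=1+2s+\cdots$ be the inverse function of
$s=(\eta-1)/(\eta(1+\eta))$. Substituting it kills the left side, and so
\[
\sum_MG_M(1)s^M=\tfrac12\,\eta(s)\bigl(1+\eta(s)\bigr)\,G_0(\eta(s)).
\]
The derivative of $s$ with respect to $\eta$ has the sign of $1+2\eta-\eta^2$,
which is positive on $[1,2]$. So $\eta(s)$ is analytic along $[0,\frac16]$ and
maps this interval onto $[1,2]$. Also $G_0$ has no positive poles. Hence the right
side is analytic along $[0,\frac16]$. By Pringsheim's theorem, a power series with
nonnegative coefficients is singular at the positive point of its circle of
convergence. The series therefore converges on $[0,\frac16]$, and its sum is
nonnegative there.
\end{proof}

For $0<\zeta\leqslant1$, let $\mathrm{H}(\zeta)$ be the statement that
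$p_{u,w}\geqslant0$ on $[\zeta,1]^n$ for all $n$ and all $u,w\in S_n$. We claim
that $\mathrm{H}(\zeta)$ implies $\mathrm{H}(\zeta/2)$.

To see this, let $\z\in[\zeta/2,1]^n$. We argue by induction on the number of
coordinates less than $\zeta$, for all $n$ at once. If there are none,
$\mathrm{H}(\zeta)$ applies. Otherwise choose $i$ with $z_i<\zeta$. The points in
Lemma~\ref{embed} have fewer such coordinates, so $G_M(1)\geqslant0$ for all $M$.
Lemma~\ref{pring} with $\eta=\zeta/z_i$ then gives $p_{u,w}(\z)\geqslant0$. This
proves the claim.

If Theorem~\ref{false}(ii) were false, then $\mathrm{H}(1)$ would hold. By the
claim, every $p_{u,w}$ would be nonnegative on $(0,1]^n$. This contradicts
(\ref{negative}), and the proof is complete.\hfill$\square$

\section{Complements}

When $X_w$ is rationally smooth, Theorem~\ref{main} applies directly to the
functions $\boldsymbol{X}_w$ of (\ref{bblrec}). It does not extend to all $w$.

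\begin{proposition}\label{xfails}
Let $w=52431$ and $x=21543$ in $S_5$. In the expansion of
$\sum_{u\leqslant w}\fT_u$ at $\z=1$, the coefficient of $\partial_w$ is
$(v-1)^8$, while the coefficient of $\partial_x$ is $-(v-1)^4$ modulo $(v-1)^5$.
\end{proposition}

\begin{proof}
The first assertion holds because $l(w)=8$. Let $E_\bullet$ be the standard flag.
Then $X_w$ consists of the flags $V_\bullet$ with $V_2\cap E_2\ne0$, and $X_x$ of
those with $V_2=E_2$. Let $W'=\langle s_2,s_3,s_4\rangle$. We have
\[
\fD_1\Bigl(\sum_{u\in W'}\fT_u\Bigr)\fD_1=\sum_{u\leqslant w}\fT_u+v\sum_{u\leqslant x}\fT_u .
\]
Indeed, in the Hecke algebra of a field with $v$ elements, the value of either
side at $V_\bullet$ is the number of lines in $V_2\cap E_2$.

Let $\mathfrak m\subset\mathbb{Z}[v][\Lambda]$ be the ideal of the point $v=1$,
$\z=1$. By the Casselman-Shalika formula, $\sum_{u\in W'}\fT_u$ is a Demazure
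operator multiplied by six factors of the form $1-v\z^{-\alpha}$. So it lies in
$\sum_u\mathfrak m^6\partial_u$. This module is clearly stable under right
multiplication by $\fD_1$. By (\ref{leibniz}) it is also stable under left
multiplication, because $\delta_1(\mathfrak m^6)\subset\mathfrak m^5$ and
$1-v\z^{-\alpha_1}\in\mathfrak m$. Since $l(x)=4$, the coefficient of $\partial_x$
in $\sum_{u\leqslant w}\fT_u$ at $\z=1$ is congruent to $-v(v-1)^4$ modulo
$(v-1)^6$.
\end{proof}

Two questions are left open. The proof of Lemma~\ref{kpoly} realizes each
coefficient of $b_{u,w}$ as the dimension of a space of sections, but we have no
combinatorial rule for these dimensions. Also, the proof of
Theorem~\ref{false}(ii) supplies no explicit value of $n$, and we do not know the
smallest rank in which the nonequivariant conjecture fails.

\end{document}
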